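# Restricted Chase Termination: Two Atoms Are Enough

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carral, Gerlach, Larroque and Thomazo proved that universal termination of the restricted chase is $\Pi^1_1$-complete, both for knowledge bases and for rule sets. We show that both results already hold for predicates of arity at most two and rules with at most two body atoms, where one rule has two head atoms and all others have one. We then classify both problems under every bound on arity and head size. In particular, termination of single-head rule sets, whose complexity was left open, is $\Pi^0_2$-complete from arity three on and $\Sigma^0_1$-complete at arity two. Finally, knowledge base termination remains $\Pi^1_1$-complete when no rule body repeats a variable, and hence for sticky rules.

## 1 Introduction

The restricted chase extends a database by repairing violations of existential rules one at a time. Whether it stops depends on the order of the repairs. We study the following two classes.

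- $\mathsf{CTK}$ contains the knowledge bases (KBs) all of whose fair restricted chase sequences are finite.
- $\mathsf{CTR}$ contains the rule sets $\Sigma$ such that $\langle\Sigma,D\rangle\in\mathsf{CTK}$ for every database $D$.

Carral et al. [4], who write $\mathsf{CTK}^{rest}_\forall$ and $\mathsf{CTR}^{rest}_\forall$, showed that both are $\Pi^1_1$-complete. Their reduction builds a grid using ternary predicates, large joins and heads of unbounded size. It relies on *emergency brakes* [12], which need very little syntax.

**Example.** Take the database $\{\mathsf{Real}(a),\mathsf{Brake}(b)\}$ and the rules
$$\mathsf{Real}(x)\wedge\mathsf{Brake}(w)\to\mathsf S(x,w),\qquad \mathsf{Brake}(w)\to\mathsf{Real}(w),$$
$$\mathsf{Real}(x)\wedge\mathsf S(x,w)\to\exists z.\,\mathsf S(x,z)\wedge\mathsf{Real}(z).$$
The chase can build an arbitrarily long path, but each term must be linked to $b$ before it is extended. Fairness eventually forces $\mathsf{Real}(b)$, and then no further null is created.

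We show that one such head suffices for the full hardness result, and we determine what happens below this threshold.

**Theorem 1.** *For rules with predicates of arity at most $a$ and at most $h$ head atoms, the status of $\mathsf{CTK}$ and $\mathsf{CTR}$ is as follows.*

| | $\mathsf{CTK}$, $h=1$ | $\mathsf{CTR}$, $h=1$ | $\mathsf{CTK}$ and $\mathsf{CTR}$, $h\ge2$ |
|---|---|---|---|
| $a=1$ | decidable | decidable | decidable |
| $a=2$ | $\Sigma^0_1$-complete | $\Sigma^0_1$-complete | $\Pi^1_1$-complete |
| $a\ge3$ | $\Sigma^0_1$-complete | $\Pi^0_2$-complete | $\Pi^1_1$-complete |

*All lower bounds hold for constant-free rules with at most two body atoms. The $\Pi^1_1$ lower bounds hold even if only one rule has more than one head atom.*

For $\mathsf{CTR}$ the bound on bodies is optimal too, since the problem is decidable for rules with one body atom [5].

Our second result removes joins altogether. A rule is *joinless* if no variable occurs twice in its body. Joinless rule sets are sticky, so their query entailment problem is decidable [3].

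**Theorem 2.** *$\mathsf{CTK}$ is $\Pi^1_1$-complete for joinless rules. This holds even for constant-free rules of bounded arity with at most two atoms in each body and each head.*

Sections 2 and 3 cover preliminaries and related work. Sections 4–6 prove Theorem 1, and Section 7 proves Theorem 2.

## 2 Preliminaries

**Rules and the chase.** We use the definitions of [4]. A *fact* is an atom over constants and nulls, and a *database* is a finite set of facts without nulls. A *rule* has the form $B\to\exists\vec z.\,H$, where $B$ and $H$ are conjunctions of atoms over variables and constants. Its *frontier* consists of the variables shared by $B$ and $H$. It is *single-head* if $H$ is one atom, and *multi-head* otherwise. A KB is a pair of a finite rule set and a database.

A *trigger* is a rule together with a substitution $\sigma$ of its body variables. It is *loaded* for a fact set $F$ if $\sigma(B)\subseteq F$. It is *obsolete* for $F$ if an extension of $\sigma$ maps $H$ into $F$. Its *output* is $\sigma(H)$ with fresh nulls for $\vec z$.

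A *derivation* $F_0,F_1,\dots$ starts with the database and at each step adds the output of a loaded, non-obsolete trigger. It is a *chase sequence* if it is *fair*: every trigger that becomes loaded eventually becomes obsolete. The union of a chase sequence, called its *result*, satisfies all rules.

We use three observations.

- **(O1)** A derivation never applies two triggers that have the same rule and agree on its frontier.
- **(O2)** An infinite derivation creates infinitely many nulls. If its terms are arranged in a finitely branching forest with finitely many roots, this forest therefore has an infinite branch.
- **(O3)** Having no infinite derivation is a $\Sigma^0_1$ property of KBs. Indeed, up to the names of nulls, the finite derivations form a computable finitely branching tree, and König's lemma applies.

**Restoring fairness.** The next lemma extends the fairness theorem of Gogacz, Marcinkowski and Pieris [8], which is its single-head case. It uses their idea of inserting neglected triggers late enough.

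**Lemma 3.** *Let $F_0,F_1,\dots$ be an infinite derivation that applies $\lambda_i$ to $F_i$. Suppose that, for all but finitely many of the $i$ with $\lambda_i$ multi-head, there is a set $X_i$ of terms such that:*

1. *every term belongs to only finitely many $X_i$;*
2. *$\lambda_i$ is not obsolete for $F_i\cup G$ whenever the fact set $G$ mentions no term of $X_i$.*

*Then the KB has an infinite chase sequence.*

*Proof.* Choose $i_0$ beyond the exceptional indices. For $i\ge i_0$, call a fact $\alpha$ *harmful at $i$* in two cases: $\lambda_i$ is multi-head and $\alpha$ mentions a term of $X_i$, or $\lambda_i$ is single-head and obsolete for $\{\alpha\}$. In the second case the frontier of $\lambda_i$ is mapped to terms of $\alpha$. By condition 1 and (O1), each fact is thus harmful at only finitely many indices. If no fact of $G$ is harmful at $i$, then $\lambda_i$ is not obsolete for $F_i\cup G$.

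Reserve infinitely many nulls that the derivation does not use. We build a new derivation in rounds, starting with $F_0,\dots,F_{i_0}$. Each round begins at a finite set $F_i\cup G$ where no fact of $G$ is harmful at any $j\ge i$.

List the triggers loaded for this set, and fix outputs for them using new reserved nulls. Choose $i'>i$ such that no fact in these outputs is harmful at any $j\ge i'$. Apply $\lambda_i,\dots,\lambda_{i'-1}$, and then apply each listed trigger that is not obsolete when its turn comes. The invariant now holds for $i'$. Every loaded trigger is listed in some round, so the new derivation is fair. ∎

**Computability.** The *non-recurrence problem* asks whether every run of a given nondeterministic Turing machine on the empty word visits a given state $q_r$ only finitely often. It is $\Pi^1_1$-complete [10] (see also the appendix of [4]). Deciding whether a recursively enumerable set is infinite is $\Pi^0_2$-complete [16]. Both $\mathsf{CTK}$ and $\mathsf{CTR}$ belong to $\Pi^1_1$ [4].

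## 3 Related Work

**Termination in the general case.** The closest work is [4], whose two main theorems we strengthen. Emergency brakes are due to Krötzsch, Marx and Rudolph [12]. The idea of expressing recurrence by repeatedly issuing a new brake comes from [4]. Our rules grow a tree of words and parse its branches, which avoids the grid and treats $\mathsf{CTK}$ and $\mathsf{CTR}$ in one argument.

Grahne and Onet [9] proved $\Pi^0_2$-completeness of *existential* termination, where every database must admit some finite chase sequence. Their $\Pi^0_2$ lower bound for universal termination uses a denial constraint that fairness forces to fire.

**Single-head rules.** Gogacz and Marcinkowski [7] proved $\Sigma^0_1$-hardness of termination on all databases; this applies to single-head ternary rules under the restricted chase (see [8]). We borrow their idea that a term may be extended only after its private computation has reached the database.

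Bednarczyk, Ferens and Ostropolski-Nalewaja [2] proved undecidability for the oblivious chase with single-head binary rules. Our Lemma 13 is a restricted-chase counterpart, included to obtain two-atom bodies. The general single-head upper bounds follow directly from the fairness theorem [8]. The new single-head results are the $\Pi^0_2$ lower bound and the $\Sigma^0_1$ upper bound for binary rule sets. They answer the single-head question posed in [4].

**Syntactic fragments.** $\mathsf{CTR}$ is decidable for single-head guarded and single-head sticky rules [8], and for multi-head linear rules [5]. Larroque and Manière [13] built a special class of rule sets with decidable query entailment and undecidable termination. Theorem 2 shows that, for a given database, termination is $\Pi^1_1$-hard within a standard class with decidable entailment. It makes no claim about termination of sticky rules on all databases.

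## 4 Binary rules with two head atoms

**Theorem 4.** *$\mathsf{CTK}$ and $\mathsf{CTR}$ are $\Pi^1_1$-hard for rule sets that consist of*
$$\mathsf{Ready}(y)\to\exists z.\,\mathsf S(y,z)\wedge\mathsf{Real}(z)$$
*and constant-free single-head rules of arity at most two with at most two body atoms.*

The theorem follows from Lemmas 5, 6 and 8. We reduce from a problem on grammars. An *instance* consists of an alphabet $\Gamma$ with $\#\notin\Gamma$ and context-free grammars for three nonempty languages $L_1,L_2,L_3\subseteq\#\Gamma^*\#\Gamma^*\#$. A *solution* is an infinite sequence $u_0,u_1,\ldots\in\Gamma^*$ such that
$$\#u_i\#u_{i+1}\#\in L_1\cap L_2\cap L_3\quad\text{for all }i.$$

**Lemma 5.** *The set of instances without a solution is $\Pi^1_1$-hard.*

*Proof.* Fix a machine and a state $q_r$. For binary words, write $x\succ y$ if both encode finite partial runs on the empty word that end in $q_r$, and the second run properly extends the first. Some run visits $q_r$ infinitely often iff there is an infinite chain $x_0\succ x_1\succ\cdots$.

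Every recursively enumerable language is effectively a homomorphic image of the intersection of two context-free languages [6, 1]. So we can compute context-free $H_1,H_2\subseteq\Gamma^*$ and a homomorphism $g:\Gamma^*\to\{0,1,\diamond\}^*$ with
$$g(H_1\cap H_2)=\{x^{\mathrm{rev}}\diamond y\mid x\succ y\}.$$
Extend $g$ by $g(\#)=\#$. Put $L_j=\#H_j\#\Gamma^*\#$ for $j=1,2$, and
$$L_3=g^{-1}\big(\{\#p\diamond y\,\#\,y^{\mathrm{rev}}\diamond p'\#\mid p,p',y\in\{0,1\}^*\}\big).$$
These languages are effectively context-free. A sequence is a solution iff every $u_i$ lies in $H_1\cap H_2$ and $g(u_i)=x_i^{\mathrm{rev}}\diamond x_{i+1}$ for some chain $x_0\succ x_1\succ\cdots$. If some $L_j$ is empty, which is decidable, we output a fixed instance without a solution instead. ∎

**The reduction.** Put the grammars in Chomsky normal form, with disjoint sets of nonterminals, each of which generates some word. Let $Z_1,Z_2,Z_3$ be the start symbols. Nonterminals serve as binary predicates, and $a$ ranges over $\Gamma\cup\{\#\}$.

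The first group of rules in our set $\Sigma$ grows a tree with edges $\mathsf N_a$.
$$\begin{aligned}
\mathsf{Real}(x)&\to\exists y.\,\mathsf E_a(x,y)&&\text{(G1)}\\
\mathsf{Real}(x)\wedge\mathsf E_a(x,y)&\to\mathsf{Mid}(y)&&\text{(G2)}\\
\mathsf{Mid}(y)\wedge\mathsf S(y,w)&\to\mathsf{Ready}(y)&&\text{(G3)}\\
\mathsf{Ready}(y)&\to\exists z.\,\mathsf S(y,z)\wedge\mathsf{Real}(z)&&\text{(G4)}\\
\mathsf E_a(x,y)\wedge\mathsf S(y,z)&\to\mathsf N_a(x,z)&&\text{(G5)}
\end{aligned}$$

The second group parses paths. It has a rule (P1) for each production $X\to a$ and a rule (P2) for each production $X\to YY'$.
$$\begin{aligned}
\mathsf N_a(x,z)&\to X(x,z)&&\text{(P1)}\\
Y(x,y)\wedge Y'(y,z)&\to X(x,z)&&\text{(P2)}\\
Z_1(x,z)\wedge Z_2(x,z)&\to\mathsf{Both}(x,z)&&\text{(P3)}\\
\mathsf{Both}(x,z)\wedge Z_3(x,z)&\to\mathsf{Acc}(z)&&\text{(P4)}
\end{aligned}$$

The third group issues a brake after a successful parse and passes it on until the next $\#$.
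$$\begin{aligned}
\mathsf N_\#(x,z)\wedge\mathsf{Real}(z)&\to\exists w.\,\mathsf K(z,w)&&\text{(B1)}\\
\mathsf{Acc}(z)\wedge\mathsf K(z,w)&\to\mathsf{Br}(z,w)&&\text{(B2)}\\
\mathsf{Br}(x,w)\wedge\mathsf N_a(x,z)&\to\mathsf{Br}(z,w)\quad\text{for }a\ne\#&&\text{(B3)}\\
\mathsf{Br}(x,w)\wedge\mathsf E_a(x,y)&\to\mathsf S(y,w)&&\text{(B4)}
\end{aligned}$$

Finally, let $U_1=\mathsf S$, and let $U_2,\dots,U_m$ list $\mathsf K$ and all the $\mathsf E_a$. The following rules, for $1\le i<m$, pull a brake one atom at a time.
$$\mathsf{Br}(x,w)\to U_1(w,w),\qquad U_i(w,w)\to U_{i+1}(w,w),\qquad U_m(w,w)\to\mathsf{Real}(w).\tag{B5}$$

Let $D_0$ consist of $\mathsf{Real}(c)$, $\mathsf{Br}(c,d)$ and all facts $\mathsf N_a(c,c)$.

**Correctness of the reduction.**

**Lemma 6.** *If there is a solution, then $\langle\Sigma,D_0\rangle$ has an infinite chase sequence.*

*Proof.* We build a derivation that reads $u_1\#u_2\#\cdots$. It maintains a current term $x$ and a current brake $w$ with $\mathsf{Real}(x)$ and $\mathsf{Br}(x,w)$. Initially these are $c$ and $d$.

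To read $a$, apply (G1) at $x$, creating $y$. Apply (G2), (B4), (G3) and (G4) at $y$, creating $z$, and derive $\mathsf N_a(x,z)$ by (G5). If $a\ne\#$, derive $\mathsf{Br}(z,w)$ by (B3).

If $a=\#$, then an $\mathsf N$-path labelled $\#u_i\#u_{i+1}\#$ ends in $z$, for some $i$. When $i=0$, its prefix $\#u_0\#$ uses the loops at $c$. Derive $\mathsf{Acc}(z)$ by (P1)–(P4), skipping facts already present. Then obtain a new current brake by (B1) and (B2). In both cases, continue from $z$.

The triggers for (G1) and (B1) are not obsolete, since their frontier terms have no corresponding successor yet. When (G4) is applied, the only $\mathsf S$-successor of $y$ is $w$, and $\mathsf{Real}(w)$ is absent. This remains true after adding facts that mention neither $y$ nor $w$. Each brake is current for finitely many letters, so Lemma 3 applies with the sets $\{y,w\}$. ∎

For the converse, fix a derivation from an arbitrary database. Call the nulls created by (G1), (G4) and (B1) *links*, *nodes* and *brakes*, respectively. The *creating fact* of a null is the binary fact introduced with it, and its *parent* is the first argument of that fact. By (O1), this defines a finitely branching forest rooted in the constants.

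An *anchor* is a constant or a brake. A node is *opening* if its parent is a link created with $\mathsf E_\#$. The *zone* of a term is the nearest opening node among the term and its ancestors, or $\bot$ if there is none.

**Lemma 7.** *The following hold throughout the derivation.*

1. *The second argument of a $\mathsf K$- or $\mathsf{Br}$-fact is an anchor. An $\mathsf E_a$- or $\mathsf S$-fact whose second argument is not an anchor is the creating fact of that argument.*
2. *Children of links are nodes, children of nodes are links or brakes, and brakes have no children.*
3. *If the parent of a node $z$ is a link with creating fact $\mathsf E_a(x,y)$, the only possible $\mathsf N$-fact ending in $z$ is $\mathsf N_a(x,z)$.*
4. *Each zone contains finitely many anchors.*
5. *The two arguments of a $\mathsf{Br}$-fact have the same zone.*

*Proof.* (1) Use induction on the derivation. Creating facts are not loops, so $U_i(w,w)$ implies that $w$ is an anchor. Hence (B2)–(B5) only produce binary facts that end in anchors.

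(2) By (1), links never satisfy $\mathsf{Real}$, and nodes never satisfy $\mathsf{Mid}$ or $\mathsf{Ready}$. This gives the first two claims.

Let $b$ be a brake. Only (B5) can derive $\mathsf{Real}(b)$ or $U_i(b,b)$ with $i\ge2$. So $\mathsf{Real}(b)$ appears only after all the loops $U_i(b,b)$. Every $\mathsf E_a$-fact ending in $b$ is a loop, so $\mathsf{Mid}(b)$ and $\mathsf{Ready}(b)$ appear only after $\mathsf{Real}(b)$. Every trigger for (G1), (G4) or (B1) with frontier term $b$ is therefore obsolete as soon as it is loaded.

(3) Such a fact comes from (G5), whose two premises are determined by (1).

(4) The parent of a brake is a constant or a node with an incoming $\mathsf N_\#$-fact. By (2) and (3), such a node is opening or is a child of a constant. Apart from finitely many children and grandchildren of constants, every brake is thus the unique brake child of an opening node.

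(5) We prove two claims by simultaneous induction. The arguments of every $\mathsf E_a$-, $\mathsf K$- and $\mathsf{Br}$-fact have the same zone. The same holds for every $\mathsf S$- and $\mathsf N_a$-fact whose second argument is not opening. Database facts and creating facts satisfy these claims, and (G5), (B2), (B4) and (B5) preserve them. In (B3) we have $a\ne\#$, so $z$ is not opening by (3). Hence $x$, $z$ and $w$ have the same zone. ∎

**Lemma 8.** *If $\langle\Sigma,D\rangle$ has an infinite chase sequence for some database $D$, then there is a solution.*

*Proof.* By (O2) and Lemma 7(2), the forest contains an infinite path $t_0,y_1,t_1,y_2,\dots$ of alternating nodes and links. Let $\mathsf E_{a_n}(t_{n-1},y_n)$ be the creating fact of $y_n$.

*The letter $\#$ occurs infinitely often.* Before $t_n$ was created, $\mathsf{Ready}(y_n)$ was derived from some fact $\mathsf S(y_n,w_n)$. This fact can only come from (B4), so $\mathsf{Br}(t_{n-1},w_n)$ holds. When $t_n$ was created, $\mathsf{Real}(w_n)$ was absent, as otherwise (G4) would have been obsolete. By fairness and (B5), $\mathsf{Real}(w_n)$ eventually appears. So no term equals $w_n$ for infinitely many $n$.

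If only finitely many $a_n$ were $\#$, almost all $t_n$ would have the same zone. By Lemma 7(1) and (5), almost all $w_n$ would be anchors in this zone. This contradicts Lemma 7(4).

*Parsing is sound.* Suppose $X(x,t_n)$ is derived, with $X$ a nonterminal. We claim that one of the following holds:

- (α) $x=t_i$ for some $i<n$, and $X$ generates $a_{i+1}\cdots a_n$;
- (β) $X$ generates a word with suffix $a_1\cdots a_n$.

For $n=0$, (β) is trivial. For $n\ge1$, use induction on the derivation. Rule (P1) gives (α) by Lemma 7(3). Suppose (P2) uses $Y(x,y)$ and $Y'(y,t_n)$. If the second premise satisfies (β), so does the conclusion. Otherwise $y=t_i$ and $Y'$ generates $a_{i+1}\cdots a_n$, and the conclusion inherits (α) or (β) from $Y(x,t_i)$. This proves the claim.

Now let $a_n=\#$. By Lemma 7(3), $\mathsf{Br}(t_n,w_{n+1})$ does not come from (B3), so it comes from (B2). Thus $\mathsf{Acc}(t_n)$ holds, and some $x$ satisfies $Z_j(x,t_n)$ for $j=1,2,3$. Words of $L_j$ contain exactly three letters $\#$, so (β) is impossible once $a_1\cdots a_n$ contains four. In that case the suffix of $a_1\cdots a_n$ starting at its third-last $\#$ lies in $L_1\cap L_2\cap L_3$. Hence a suffix of $a_1a_2\cdots$ has the form $\#u_0\#u_1\#\cdots$ for a solution $u_0,u_1,\dots$. ∎

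Thus $\Sigma\in\mathsf{CTR}$ iff $\langle\Sigma,D_0\rangle\in\mathsf{CTK}$ iff there is no solution. This proves Theorem 4.

## 5 Single-head rules

**Theorem 9.** *For single-head rules, $\mathsf{CTK}$ is $\Sigma^0_1$-complete and $\mathsf{CTR}$ is $\Pi^0_2$-complete, already at arity three. At arity two, both are $\Sigma^0_1$-complete.*

By Lemma 3, a single-head KB is in $\mathsf{CTK}$ iff it has no infinite derivation. So $\mathsf{CTK}$ is in $\Sigma^0_1$ by (O3), and quantifying over databases places $\mathsf{CTR}$ in $\Pi^0_2$. Lemmas 10–13 provide the remaining bounds.

### 5.1 Arity three

Since fairness is now irrelevant, we exploit the finiteness of the database. Its constants serve as colours, and a machine demands that ever longer segments of each branch have pairwise distinct colours.

**The machine.** We use deterministic two-counter machines that start in $(q_0,0,0)$. An instruction either increments a counter, or tests it for zero and decrements it if it is positive. Some states are *signal states*. Let $S$ be the set of values that the first counter takes in signal states during the run.

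Given a recursively enumerable set $W$, we can compute a machine with an infinite run and unbounded counter values such that
$$W\text{ infinite}\implies S=\mathbb N,\qquad W\text{ finite}\implies S\text{ finite}.$$
Start with a multi-counter machine that runs forever, enumerates $W$ without repetitions, and increments a clock counter after each step. Simulate it with two counters by Minsky's prime-power encoding [15]. Between simulated instructions, the first counter is at least the clock value and the second is zero. Whenever an element is enumerated, transfer the first counter to the second and back, one unit at a time. The states of this transfer are the signal states.

**The reduction.** A fact $\mathsf N(t,c,u)$ says that $u$ is a successor of $t$ with colour $c$. To ban a colour at $t$, we give $t$ a dummy successor of that colour.
$$\begin{aligned}
\mathsf N(x,c,t)&\to\exists w.\,\mathsf K(t,w)&&\text{(T1)}\\
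\mathsf K(t,w)&\to\mathsf K(w,w)&&\text{(T2)}\\
\mathsf K(w,w)\wedge\mathsf{Col}(c)&\to\mathsf N(w,c,w)&&\text{(T3)}\\
\mathsf K(t,w)\wedge\mathsf N(w,c,w)&\to\mathsf O(t,c,w)&&\text{(T4)}\\
\mathsf O(t,c,w)\wedge\mathsf{Go}(t)&\to\exists u.\,\mathsf N(t,c,u)&&\text{(T5)}\\
\mathsf O(t,c,w)\wedge\mathsf{Ban}(t,c)&\to\mathsf N(t,c,w)&&\text{(T6)}
\end{aligned}$$

Each term $t$ runs the machine, representing a counter value $i$ by its $i$-th ancestor. The predicate $\mathsf A$ collects the edges that lead to $t$.
$$\mathsf N(x,c,t)\to\mathsf A(t,x,t),\qquad \mathsf A(t,y,z)\wedge\mathsf N(x,c,y)\to\mathsf A(t,x,y),\qquad \mathsf N(x,c,t)\to\mathsf P_{q_0}(t,t,t).$$

A transition from $q$ to $q'$ on the first counter gives the corresponding rule below. The second counter is treated symmetrically.
$$\begin{aligned}
\mathsf P'_q(t,x,y)\wedge\mathsf A(t,x',x)&\to\mathsf P_{q'}(t,x',y)&&\text{(increment)}\\
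\mathsf P'_q(t,x,y)\wedge\mathsf A(t,x,x')&\to\mathsf P_{q'}(t,x',y)&&\text{(decrement)}\\
\mathsf P'_q(t,t,y)&\to\mathsf P_{q'}(t,t,y)&&\text{(zero)}
\end{aligned}$$

For a non-signal state $q$, add $\mathsf P_q(t,x,y)\to\mathsf P'_q(t,x,y)$. In a signal state $q$, the computation must wait until the colour of $x$ has been banned:
$$\begin{aligned}
\mathsf P_q(t,x,y)\wedge\mathsf N(v,c,x)&\to\mathsf{Ban}(t,c),\\
\mathsf N(t,c,w)\wedge\mathsf N(v,c,x)&\to\mathsf{Done}(t,x),\\
\mathsf P_q(t,x,y)\wedge\mathsf{Done}(t,x)&\to\mathsf P'_q(t,x,y).
\end{aligned}$$

Finally, for every $q$, add
$$\mathsf P_q(t,x,y)\wedge\mathsf{Start}(x)\to\mathsf{Go}(t),\qquad \mathsf P_q(t,x,y)\wedge\mathsf{Start}(y)\to\mathsf{Go}(t).$$

**Correctness of the reduction.** Consider a derivation from any database. Call the nulls created by (T1) *sinks*, and those created by (T5) *nodes*. In both cases the parent is the value of $t$. The predicates $\mathsf{Col}$ and $\mathsf{Start}$ occur in no head. Induction on the derivation gives the following.

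- **(a)** The middle argument of an $\mathsf N$- or $\mathsf O$-fact is a constant. By (O1), the forest is therefore finitely branching.
- **(b)** In a fact $\mathsf K(t,w)$ or $\mathsf O(t,c,w)$, either $t$ and $w$ are constants, or $w$ is a sink and $t$ is $w$ or its parent.
- **(c)** A fact $\mathsf N(t,c,w)$ either satisfies the alternative in (b) or is the fact that created the node $w$.

Sinks have no children. Indeed, the first $\mathsf N$-fact ending in a sink $w$ must come from (T3), because (T6) needs an earlier such fact through (T4). It thus appears after $\mathsf K(w,w)$, so (T1) is never applied at $w$. By (b), a fact $\mathsf O(w,c,w')$ then has $w'=w$. It appears after $\mathsf N(w,c,w)$, so (T5) is never applied at $w$ either.

Fix a node $t=t_n$. Its path from the root consists of a constant $t_0$ and nodes $t_1,\dots,t_n$, created with colours $c_1,\dots,c_n$. By (c) and induction, in any fact $\mathsf A(t,x,y)$ the pair $(x,y)$ is some $(t_{i-1},t_i)$ or a pair of constants.

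Let $\rho_0,\rho_1,\dots$ be the run of the machine, and let $m$ be the first index at which a counter equals $n$. For $j\le m$ and $\rho_j=(q,i_1,i_2)$, put
$$\alpha_j=\mathsf P_q(t,t_{n-i_1},t_{n-i_2}),\qquad \alpha'_j=\mathsf P'_q(t,t_{n-i_1},t_{n-i_2}).$$
These facts are distinct, because an unbounded deterministic run repeats no configuration. Let $S_n$ contain the first-counter values of those $\rho_j$ with $j<m$ that are in signal states. The sets $S_n$ increase with $n$, and their union is $S$.

**Lemma 10.** *If $S=\mathbb N$, then every derivation from every database is finite.*

*Proof.* Consider the $\mathsf P$- and $\mathsf P'$-facts with first argument $t$. Only $\alpha_0$ can be derived without another such fact. For $j<m$, all arguments of $\alpha_j$ are nodes. By the description of $\mathsf A$, the only such fact derivable in one step from $\alpha_j$ is $\alpha'_j$, and the only one derivable from $\alpha'_j$ is $\alpha_{j+1}$. Until $\alpha_m$ appears, these facts therefore form an initial segment of $\alpha_0,\alpha'_0,\alpha_1,\dots$.

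Only constants satisfy $\mathsf{Start}$, so $\mathsf{Go}(t)$ appears only after $\alpha_m$. At that point $\mathsf{Done}(t,t_{n-d})$ is present for every $d\in S_n$. By (c), so is some fact $\mathsf N(t,c_{n-d},w)$. Hence (T5) never gives $t$ a child of colour $c_{n-d}$.

Suppose the database has $k$ constants and the derivation is infinite. By (O2), there is an infinite branch, with colours $c_1,c_2,\dots$. For all large $n$ we have $\{0,\dots,k-1\}\subseteq S_n$, so $c_{n+1}$ differs from the preceding $k$ colours. This gives $k+1$ distinct colours, contradicting (a). ∎

**Lemma 11.** *If $S$ is finite, then there is a database all of whose chase sequences are infinite.*

*Proof.* Choose $k\ge2$ with $S\subseteq\{0,\dots,k-2\}$, and take the database
$$\{\mathsf{Start}(r),\mathsf{Go}(r),\mathsf K(r,b),\mathsf{Col}(0),\dots,\mathsf{Col}(k-1)\}.$$
Let $F$ be the result of any chase sequence. We construct a branch $r=t_0,t_1,\dots$ with colours $c_i=i\bmod k$. Suppose it has been built up to $t=t_n$.

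Since $F$ satisfies the rules, it contains a fact $\mathsf O(t,c,w)$ for every colour $c$. For $n\ge1$, every ban at $t$ therefore yields the required $\mathsf{Done}$-fact, so $F$ contains $\alpha_0,\dots,\alpha_m$ and $\mathsf{Go}(t)$. For $n=0$, $\mathsf{Go}(t)$ is in the database. Hence $F$ contains some fact $\mathsf N(t,c_{n+1},u)$. It suffices to show that this fact comes from (T5).

No $\mathsf K$-fact ends in $r$, and so no $\mathsf N$-fact ends in $r$. Together with (b), this excludes $\mathsf K(t,t)$ and hence (T3). If $n=0$, there is no $\mathsf P$-fact with first argument $t$, which excludes (T6).

If $n\ge1$, the facts $\mathsf A(t,x,y)$ describe only the edges $(t_{i-1},t_i)$. Every $\mathsf P$-fact with first argument $t$ thus encodes a configuration of the run. So $\mathsf{Ban}(t,c)$ implies $c=c_{n-d}$ for some $d\in S$ with $d<n$. Since $1\le d+1<k$, this colour is not $c_{n+1}$, which again excludes (T6). ∎

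Lemmas 10 and 11 prove $\Pi^0_2$-hardness. They also give $\Pi^0_2$-hardness, for single-head ternary rules, of existential termination and of termination under any fair strategy. In particular, the $\Pi^0_2$ upper bound of [4] for the breadth-first chase is tight.

### 5.2 Arity two

At arity two, a variant of Marnette's critical instance [14] is available.

**Lemma 12.** *Let $\Sigma$ be single-head of arity at most two. If some database has an infinite derivation, then so does a database over the predicates and constants of $\Sigma$ and two further constants. Hence $\mathsf{CTR}$ is in $\Sigma^0_1$ for these rule sets.*

*Proof.* Let $F_0,F_1,\dots$ be an infinite derivation, and discard facts whose predicates do not occur in $\Sigma$. A head with both a frontier variable $x$ and an existential variable $z$ has the form $P(x,z)$ or $P(z,x)$. In this case, make the value of $x$ the parent of the new null. All other null-creating rules are applied at most once, and their nulls become roots.

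By (O1) and (O2), some null $t$ has infinitely many descendants. Let $T$ consist of $t$ and its descendants, and let $F_i$ be the first set containing $t$. Let $g$ fix $T$ and the constants of $\Sigma$, and map every other term to a new constant $\star$. Let $C$ contain all facts over the predicates of $\Sigma$, its constants and $\star$. For $j\ge i$, put $G_j=C\cup g(F_j)$.

Suppose step $j\ge i$ uses $\langle R,\sigma\rangle$ to add $\alpha$, and $g(\alpha)\notin G_j$. Then $\alpha$ mentions a term of $T$, and $\langle R,g\circ\sigma\rangle$ is loaded for $G_j$. If $R$ has no existential variable, this trigger is not obsolete and outputs $g(\alpha)$.

Otherwise, $\alpha$ connects a term $x\in T$ to a new child in $T$. No other term is mapped to $x$, so $x$ has a $P$-neighbour in the required direction in $G_j$ only if it has one in $F_j$. Again the trigger is not obsolete and outputs $g(\alpha)$.

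After deleting repetitions, $G_i,G_{i+1},\dots$ is an infinite derivation. Renaming $t$ to a constant turns $G_i$ into the required database. Up to renaming there are finitely many such databases, and termination on each is in $\Sigma^0_1$. ∎

**Lemma 13.** *$\mathsf{CTK}$ and $\mathsf{CTR}$ are $\Sigma^0_1$-hard for constant-free single-head rules of arity at most two with at most two body atoms.*

*Proof.* A set of Wang tiles is *NW-deterministic* if each tile is determined by its north and west colours. From a Turing machine one can compute such a set that tiles the plane iff the machine does not halt [11].

Let $\delta(p,q)$ be the tile, if any, that fits with west neighbour $p$ and north neighbour $q$. Define a partial function on words of tiles by $\Delta(a)=a$ and
$$\Delta(a_1\cdots a_n)=\delta\big(\Delta(a_1\cdots a_{n-1}),\Delta(a_2\cdots a_n)\big).$$
Then $\Delta(a_1\cdots a_n)$ is defined iff placing each $a_i$ at $(i,i)$ extends to a tiling of the triangle below this diagonal.

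Take the following rules for all tiles $a,p,q$, omitting those in which $\delta(p,q)$ is undefined.
$$\begin{aligned}
\mathsf{Go}(x)&\to\exists y.\,\mathsf E_a(x,y), & \mathsf E_a(x,y)&\to\mathsf T_a(x,y),\\
\mathsf T_p(x,y)\wedge\mathsf E_a(y,z)&\to\mathsf{West}_p(x,z), & \mathsf E_a(x,y)\wedge\mathsf T_q(y,z)&\to\mathsf{North}_q(x,z),\\
\mathsf{West}_p(x,z)\wedge\mathsf{North}_q(x,z)&\to\mathsf T_{\delta(p,q)}(x,z), & \mathsf{Start}(x)\wedge\mathsf T_q(x,z)&\to\mathsf{Go}(z).
\end{aligned}$$

Suppose there is a tiling, with diagonal $a_1a_2\cdots$. By induction on $n$, the result of every chase sequence from $\{\mathsf{Start}(c),\mathsf{Go}(c)\}$ contains an $\mathsf E$-path from $c$ labelled $a_1\cdots a_n$ whose end satisfies $\mathsf{Go}$. Each $\mathsf E$-fact creates a null, so the sequence is infinite.

Conversely, take an infinite derivation from any database. By (O2), it has an $\mathsf E$-path $t_0,t_1,\dots$ labelled $a_1a_2\cdots$ in which only $t_0$ is a constant. The $\mathsf E$-edges leaving a null lead to its children. By induction, $\mathsf T_q(x,z)$ with $x$ a null therefore implies that $z$ is a descendant of $x$ and that $q=\Delta(u)$, where $u$ labels the path from $x$ to $z$.

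Let $n\ge2$. Since $\mathsf{Go}(t_n)$ is derived, there is an earliest fact $\mathsf T_p(x,t_n)$ with $x$ a constant. It is derived, through a $\mathsf{North}$-fact, from some $\mathsf E_a(x,y)$ and $\mathsf T_q(y,t_n)$. By minimality, $y$ is a null. It is then an ancestor of $t_n$ with a constant parent, so $y=t_1$. Thus $\Delta(a_2\cdots a_n)$ is defined for every $n\ge2$. By compactness, the plane can be tiled. ∎

## 6 Unary rules

Unary rules need not terminate, as $\mathsf A(x)\to\exists z.\,\mathsf B(x)\wedge\mathsf A(z)$ shows. The next result completes Theorem 1.

**Theorem 14.** *$\mathsf{CTK}$ and $\mathsf{CTR}$ are decidable for rules of arity at most one.*

*Proof.* A *type* is a set of unary predicates of $\Sigma$; the type of a term consists of those that hold for it. For a variable $x$ of a rule, let $B_x$ and $H_x$ contain the predicates applied to $x$ in the body and in the head.

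For a fact set $F$, define a finite graph $\mathcal G_F$ on types. Consider a rule whose body maps into $F$, a frontier variable $x$, and a type $\tau$ with $B_x\subseteq\tau$ and $H_x\not\subseteq\tau$. Add an edge from $\tau$ to $\tau\cup H_x$, and an edge from $\tau$ to $H_z$ for each existential variable $z$ of the rule.

A *certificate* consists of a finite derivation $F_0,\dots,F_j$, an index $i\le j$, and a null that occurs in $F_j$ but not in $F_i$ and whose type in $F_j$ starts an infinite walk in $\mathcal G_{F_i}$.

*A certificate yields an infinite chase sequence.* Follow the walk with a current term $t$, initially the given null. For each edge, apply its rule with $x\mapsto t$, mapping the other body variables according to a fixed match in $F_i$. The trigger is loaded. It is not obsolete because $t$ lacks a predicate of $H_x$, and facts not mentioning $t$ cannot change this. Afterwards $t$ has type $\tau\cup H_x$ and the new nulls have types $H_z$. Continue with the term prescribed by the edge. A term is current only finitely often, since its type grows each time. Lemma 3 applies with the sets $\{t\}$.

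*An infinite derivation yields a certificate.* Choose $i$ such that every rule that is ever applied has been applied before reaching $F_i$. In each later step, the head atoms without frontier variables are already satisfied. So some frontier variable $x$ is mapped to a term that lacks a predicate of $H_x$. Choose one such term as the parent of the nulls created in that step.

Each term is chosen finitely often. By (O2), there is an infinite chain $t_1,t_2,\dots$ of nulls created after $F_i$, each the parent of the next. Every change in the type of $t_k$ follows edges of the form $\tau\to\tau\cup H_x$ in $\mathcal G_{F_i}$. The step creating $t_{k+1}$ gives an edge from the type of $t_k$ just before that step to the initial type of $t_{k+1}$. So $t_1$, at the moment of its creation, provides a certificate.

A KB is therefore outside $\mathsf{CTK}$ iff it has an infinite derivation iff it has a certificate. Certificates can be enumerated, so (O3) makes $\mathsf{CTK}$ decidable.

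For $\mathsf{CTR}$, let $C$ contain all facts over the predicates of $\Sigma$, its constants and a new constant $\star$. Every $\mathcal G_F$ is a subgraph of $\mathcal G_C$. If $\mathcal G_C$ is acyclic, no database has a certificate. If it has a cycle through $\tau$, add a new constant of type $\tau$ to $C$. The construction above, started at this constant, gives an infinite chase sequence. Hence $\Sigma\in\mathsf{CTR}$ iff $\mathcal G_C$ is acyclic. ∎

## 7 Joinless rules

Theorem 2 follows from Lemmas 15–17. A joinless body cannot test whether two terms are equal, but obsolescence can test whether a fact is absent. We maintain a mark on every pair of distinct terms still in use, so that the absence of a mark certifies equality.

**Name programs.** A *name program* is a finite directed graph of *locations*, with a start location and with edges labelled by instructions. Its registers hold *names*, initially distinct. Its memory consists of marked pairs of names, expired names, and records, and is initially empty. The instructions are as follows.

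- $r:=\mathrm{new}$ assigns a fresh name, and $r:=r'$ copies a name.
- $\mathrm{mark}(r,r')$ marks the pair held in $r,r'$.
- $\mathrm{test}(r,r')$ does the same, but can be executed only if the pair is unmarked.
- $\mathrm{expire}(r)$ makes the name in $r$ expired.
- $\mathrm{store}_a(r,r',r'')$ adds a record consisting of the letter $a$ and the three names. The third name is the record's *epoch*.
- $\mathrm{load}_a(r,r')$ chooses a record with letter $a$ and unexpired epoch, and copies its first two names to $r,r'$.

A test must be the only edge leaving its location.

A *queue automaton* is a finite graph with a start state and edges labelled $\mathrm{enq}(a)$ or $\mathrm{deq}(a)$, acting on an initially empty queue. It is $\Pi^1_1$-hard to decide that no run dequeues $\#$ infinitely often. To see this, simulate a Turing machine by rotating its configuration through the queue. At every visit to $q_r$, enqueue $\#$, rotate the configuration once more, and dequeue $\#$.

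We turn a queue automaton into a name program with registers $b,c,d,e,f,h,l,n$. Write $\mathrm{sep}(r)$ for $\mathrm{mark}(r,n);\mathrm{mark}(n,r)$. The program starts with $h:=l$. Each edge $\mathrm{enq}(a)$ becomes the following block.

1. $n:=\mathrm{new};\ f:=\mathrm{new};\ \mathrm{sep}(h);\ \mathrm{sep}(l)$.
2. Repeat any number of times, choosing a letter $a'$ each time: $\mathrm{load}_{a'}(c,d);\ \mathrm{sep}(c);\ \mathrm{sep}(d);\ \mathrm{store}_{a'}(c,d,f)$.
3. $\mathrm{store}_a(l,n,f);\ \mathrm{expire}(e);\ e:=f;\ l:=n$.

Each edge $\mathrm{deq}(a)$ becomes the block
$$\mathrm{load}_a(c,d);\ \mathrm{test}(h,c);\ h:=d,$$
followed by $b:=\mathrm{new}$ if $a=\#$. A run is *recurrent* if it executes $b:=\mathrm{new}$ infinitely often.

**Lemma 15.** *The program has a recurrent run iff some run of the automaton dequeues $\#$ infinitely often. In that case, it has a recurrent run in which every epoch eventually expires and every name occurs in at most one test.*

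*Proof.* Call a name *live* if it is held in $h$ or $l$, or is one of the first two names of a record with unexpired epoch. Between blocks, after enqueuing $a_1,\dots,a_j$ and dequeuing $i$ letters, the following invariant holds.

- We have $i\le j$, and there are distinct names $\nu_0,\dots,\nu_j$ with $h=\nu_i$ and $l=\nu_j$.
- Every record has the form $(a_k,\nu_{k-1},\nu_k,\eta)$ with $1\le k\le j$, where $\eta$ is expired or is held in $e$.
- Every ordered pair of distinct live names is marked.

An enqueue block introduces $\nu_{j+1}$. Afterwards, only records stored in that block have an unexpired epoch. Every live name other than $\nu_{j+1}$ was live before the block and has been separated from $\nu_{j+1}$. So the invariant is preserved.

In a dequeue block, the names in $h$ and $c$ are live, so the test forces them to be equal. The loaded record is therefore $(a_{i+1},\nu_i,\nu_{i+1},\eta)$. The correct letter is dequeued, and the invariant is preserved. Hence a recurrent run yields the required run of the automaton.

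Conversely, follow a run of the automaton that dequeues $\#$ infinitely often. In each enqueue block, copy the records with $i<k\le j$ once each. The mark instructions only mark pairs of distinct names, and each pair $(\nu_i,\nu_i)$ is tested once, so all tests succeed. There are infinitely many enqueue blocks, so every epoch expires. ∎

**The reduction.** We write $B\Rightarrow\alpha_1;\dots;\alpha_k$ for the rules
$$B\to\alpha_1\wedge\mathsf{Aux}_1(\vec w),\qquad \mathsf{Aux}_j(\vec w)\to\alpha_{j+1}\wedge\mathsf{Aux}_{j+1}(\vec w)\quad(1\le j<k).$$
Here $\vec w$ lists the variables of $B$, and the predicates $\mathsf{Aux}_j$ are fresh for each use. These rules produce the atoms $\alpha_j$ in order.

Add a register $o$ that is never changed, and let $\vec x$ list the registers, regarded as variables. A fact $\mathsf P_\ell(s,\vec x)$ describes a visit to location $\ell$ with *identifier* $s$. For an edge $\iota$, let $\vec y=(y_0,y_1,y_2,y_3)$ if it is a load, and let $\vec y$ be empty otherwise. Put $\vec v=(s,\vec x,\vec y)$.

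By default, the optional atoms $B_\iota,U_\iota,W_\iota$ are absent, $\pi_\iota=(s,s)$, $V_\iota=\{s,t,b\}$, and $\vec x'=\vec x$. The table lists the exceptions.

| Instruction | Change from the default |
|---|---|
| $r:=\mathrm{new}$ | $\vec x'$ has $z$ in place of $r$ |
| $r:=r'$ | $\vec x'$ has $r'$ in place of $r$ |
| $\mathrm{mark}(r,r')$ | $U_\iota=\mathsf M(r,r')$ |
| $\mathrm{test}(r,r')$ | $\pi_\iota=(r,r')$ |
| $\mathrm{expire}(r)$ | $U_\iota=\mathsf{Exp}(r)$ |
| $\mathrm{store}_a(r,r',r'')$ | $W_\iota=\mathsf{Rec}_a(s',r,r',r'')$ |
| $\mathrm{load}_a(r,r')$ | $B_\iota=\mathsf{Rec}_a(\vec y)$; $V_\iota$ also contains $y_0,y_3$; $\vec x'$ has $y_1,y_2$ in place of $r,r'$ |

An edge $\iota$ from $\ell$ to $\ell'$, with $V_\iota=\{g_1,\dots,g_k\}$, contributes the following rules.
$$\begin{aligned}
\mathsf P_\ell(s,\vec x)\wedge B_\iota&\Rightarrow U_\iota;\ \mathsf T_\iota(o,\vec v);\ \mathsf A_\iota(\vec v)&&\text{(J1)}\\
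\mathsf A_\iota(\vec v)&\to\exists t.\,\mathsf T_\iota(t,\vec v)\wedge\mathsf M(\pi_\iota)&&\text{(J2)}\\
\mathsf T_\iota(t,\vec v)&\Rightarrow\mathsf R_\iota(g_1,o,o,t,\vec v);\dots;\mathsf R_\iota(g_k,o,o,t,\vec v);\ \mathsf C_\iota(t,\vec v)&&\text{(J3)}\\
\mathsf C_\iota(t,\vec v)&\to\exists u,s',z.\,\mathsf R_\iota(u,s',z,t,\vec v)\wedge\mathsf{Exp}(u)&&\text{(J4)}\\
\mathsf R_\iota(u,s',z,t,\vec v)&\Rightarrow W_\iota;\ \mathsf P_{\ell'}(s',\vec x')&&\text{(J5)}\\
\mathsf P_\ell(s,\vec x)&\to\mathsf{Exp}(b)&&\text{(J6)}
\end{aligned}$$
These rules have the form required by Theorem 2. The database is $\{\mathsf P_{\ell_0}(s_0,\vec c),\mathsf{Exp}(\top)\}$. Here $\ell_0$ is the start location, the constants $s_0,\vec c$ are distinct, and $\top$ is the value of $o$. In every loaded trigger, $o$ has the value $\top$.

**Correctness of the reduction.** Call an application of (J4) a *commit*.

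**Lemma 16.** *If the KB has an infinite chase sequence, then the program has a recurrent run.*

*Proof.* The variables $\vec v$ only take as values constants and nulls created by commits. With finitely many commits, (J2) would be applied finitely often too, contradicting (O2). So there are infinitely many commits.

By (J3), no value of a variable in $V_\iota$ satisfies $\mathsf{Exp}$ at the time of a commit, since otherwise the trigger would be obsolete. In particular, none of these values is $\top$. This has three consequences.

- Since $s\ne\top$, the identifier $s$ is $s_0$ or was created as $s'$ by an earlier commit. There is only one $\mathsf P$-fact with this identifier.
- For a load, $y_0\ne\top$, so the record comes from an earlier commit of a store instruction.
- Since $t\ne\top$, it was created by (J2). At that moment $\mathsf T_\iota(\top,\vec v)$ was present, so $\mathsf M(\pi_\iota)$ was absent.

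An identifier $s\ne\top$ determines the location and the register values. It therefore determines the value of $\pi_\iota$, because a test is the only edge leaving its location. Hence (J2) is applied at most once with this identifier, and at most one commit uses it. By induction, the first commit uses $s_0$ and each later commit uses the identifier created by the preceding one. The commits thus follow an infinite path of the program and update its registers correctly.

The marks and expirations of an instruction are present as $\mathsf M$- and $\mathsf{Exp}$-facts by the time of its commit, which creates the next identifier. So every test on this path concerns a pair that earlier instructions have not marked. Likewise, every load selects a stored record whose epoch they have not expired. The path is a run.

If $b$ were renewed only finitely often, its final value would eventually satisfy $\mathsf{Exp}$, by (J6) and fairness. No further commit would be possible. Hence the run is recurrent. ∎

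**Lemma 17.** *If the program has a recurrent run, then the KB has an infinite chase sequence.*

*Proof.* Take the run provided by Lemma 15. Simulate each instruction by (J1)–(J5), starting from the current $\mathsf P$-fact and, for a load, the chosen record. Apply (J3) only to the $\mathsf T$-fact created by (J2), and (J5) only to the $\mathsf R$-fact created by (J4).

To each of these finitely many steps, assign the set $X$ of values that the variables in $V_\iota$ and $\pi_\iota$ take for this instruction. We check that no trigger is obsolete, even after adding facts that avoid $X$.

- Each step of (J1), (J3) and (J5) produces a new $\mathsf{Aux}$-fact containing $s$.
- At (J2), the $\mathsf M$-facts of the derivation describe the marked pairs of the run and the pairs $(\tilde s,\tilde s)$ for some earlier identifiers $\tilde s$. So $\mathsf M(\pi_\iota)$ is absent.
- At (J4), the only $\mathsf R_\iota$-facts ending in $(t,\vec v)$ come from (J3), and their first arguments are values of $V_\iota$. In the derivation, $\mathsf{Exp}$ holds only for $\top$, the nulls created as $u$, and the expired names of the run. None of these is a value of $V_\iota$.

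Finally, every term lies in finitely many sets $X$. It serves as $s$, as $t$, or as a tested name for at most one instruction. It is held in $b$ for finitely many instructions, because the run is recurrent. It serves as $y_0$ or $y_3$ finitely often, because every epoch expires. Lemma 3 now applies. ∎

## 8 Open Problems

Theorem 1 bounds the arity of predicates and the size of rules, but not the number of predicates. Does $\mathsf{CTR}$ remain $\Pi^1_1$-hard for two-atom heads over a single binary predicate?

In Theorem 2 the head size is optimal, since single-head KB termination is in $\Sigma^0_1$. The arity, however, is well above two, because all registers are kept in one atom. We do not know the least arity at which joinless KB termination becomes $\Pi^1_1$-hard.
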